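\documentclass[prl,twocolumn,amsfonts,amsmath,amssymb]{revtex4}
\newcommand{\cv}{{\bf c}}
\newcommand{\uv}{{\bf u}}
\newcommand{\Fv}{{\bf F}}
\newcommand{\Gv}{{\bf G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\err}[1]{[\![#1]\!]}

\begin{document}
\title{First-- versus second--order Lattice Boltzmann description of
nano--hydrodynamic flow past a thin plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the steady channel flow past a thin plate, Lattice Boltzmann (LB)
simulations have been found to need a mesh of a quarter of a molecular
diameter in order to match Molecular Dynamics (MD). We prove that, for a
plate of zero thickness, the entire first--order LB error is generated at
the tips and is controlled by two pure numbers per tip. Modified
bounce--back on a few links cancels it and gives convergence of every order
below two, at finite Reynolds number and for any plate height. The
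consequences for the mapping of LB onto MD are discussed.
\end{abstract}

\maketitle

Nanoscopic liquid flows are expensive to compute by molecular dynamics
(MD), and much effort has gone into linking MD to the far cheaper lattice
Boltzmann (LB) method \cite{HS,LINK}. Horbach and Succi \cite{HS} showed
that LB reproduces the MD velocity field of a dense liquid passing a plate
of height $h=40\sigma$ at Reynolds number $5.6$, where $\sigma$ is the
molecular diameter. The agreement needed a mesh spacing
$\Delta x=\sigma/4$, and they concluded that the lattice has to resolve
molecular lengths. Later work adopted this requirement \cite{RUSSO}.

However, $\sigma$ does not occur in the LB equation, so the change of LB
results under refinement is a discretization error. Near flat walls this
error is well understood \cite{TRT}. Among rigorous results for
bounce--back, Junk and Yang \cite{JY} bounded the velocity error of smooth
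Navier--Stokes flows by $O(\Delta x^{1/2})$, and Koike \cite{KOIKE}
recently reached $O(\Delta x^2)$ for smooth time--dependent Stokes flow in
an empty channel. Neither result covers a plate, at whose tips the stress
is infinite. We know of no LB error estimate for such a flow.

In this paper, we determine the leading error for the steady nonlinear
flow past a plate, and we remove it. The idea of curing a corner
singularity by a local correction of the discrete energy comes from finite
differences and finite elements \cite{ENERGY}; see also \cite{CORNER}.
What brings it within reach here is an exact variational form of the
steady LB equation, in which the correction is a partial reflection of
populations. The work is analytical, and no simulations are reported.

First, we specify the LB model. We use the D2Q9 lattice with $\cv_0=0$,
$\cv_1=(1,0)$, $\cv_2=(0,1)$, $\cv_{3,4}=(1,\pm1)$, $\cv_{-i}=-\cv_i$ and
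weights $w_i=4/9$, $1/9$, $1/36$ for rest, axial and diagonal speeds. In
lattice units, the collision has the matrix form \cite{HSB}
\begin{equation}
f^*=f-\Omega(f-f^{\rm e})+(1-\Omega/2)\Phi .
\label{coll}
\end{equation}
Here $\Phi_i=3w_i\cv_i\cdot\Fv$ represents a constant force along $x$, and
\[
f_i^{\rm e}=w_i\left[\rho+3\cv_i\cdot\uv+\tfrac92(\cv_i\cdot\uv)^2
-\tfrac32\uv^2\right]
\]
is the incompressible equilibrium \cite{HL}, with $\rho=\sum f_i$ and
$\uv=\sum\cv_if_i+\Fv/2$. The matrix $\Lambda=\Omega^{-1}-1/2$ has three
positive eigenvalues: $\Lambda_\nu$ on the two shear--stress modes,
$\Lambda_q$ on the odd modes, and $\Lambda_s$ on the modes with the full
symmetry of the square. The lattice viscosity is
$\tilde\nu=\Lambda_\nu/3$. Under refinement we hold fixed
\[
\gamma=5\Lambda_s/\Lambda_\nu,\qquad \lambda=2/(3\Lambda_\nu\Lambda_q).
\]
Single-- and two--time relaxation are special cases.

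The channel has period $L$ and width $H$. The nodes are the centers of
square cells $K$ of side $\ep\equiv\Delta x$. The walls run along cell
edges. So does the plate, a segment of the line $x=0$ that does not touch
the walls. Each tip protrudes by $\theta\ep$, $0\le\theta<1$, beyond a
cell vertex, and $r$ denotes the distance to the nearest tip.

The populations $f_\to$ and $f_\leftarrow$ that enter a link from its two
ends leave it, at the opposite ends, as
\begin{equation}
f_\to-\varrho\,(f_\to-f_\leftarrow),\qquad
f_\leftarrow+\varrho\,(f_\to-f_\leftarrow).
\label{gate}
\end{equation}
Thus $\varrho=0$ is free streaming, $\varrho=1$ is bounce--back, and
intermediate values give a mass--conserving partial bounce--back, as in
models of porous media \cite{GRAY}. Two diagonal links, $\cv_3$ and
$\cv_4$, cross at each vertex, and we apply Eq.~(\ref{gate}) separately to
their sum and their difference. On the line $x=0$ we call the axial links
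and the sums {\it normal gates}, and the differences {\it tangential
gates}. All links through the walls and the plate are closed
($\varrho=1$) and all others are open, except that the gates within a
fixed number of cells of a tip may have any $\varrho\in[0,1]$. Such a
choice is a {\it tip rule}. Ordinary bounce--back is one example. We
describe an axial gate by $\kappa=4\varrho/[3\tilde\nu(1-\varrho)]$, and a
vertex gate by half this expression.

Next, we describe the hydrodynamic flow, in units where the viscosity is
one. Let $V$ be the space of solenoidal $H^1$ fields that vanish on the
walls and the plate. With $e(\phi)$ the rate of strain, put
\[
B(\phi,\phi')=2\!\int\! e(\phi)\!:\!e(\phi'),\quad
N(\phi,\phi';z)=\!\int\!\phi\cdot e(z)\phi' .
\]
A steady Navier--Stokes flow $u\in V$ satisfies
$B(u,\phi)=N(u,u;\phi)+(\Fv,\phi)$ for all $\phi\in V$. We assume that it
is {\it nondegenerate}, i.e.\ that the linearized form
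$B-2N(u,\cdot\,;\cdot)$ is invertible on $V$. This holds at small Reynolds
number, and at any Reynolds number at which infinitesimal disturbances
decay.

We need the standard theory of corner singularities \cite{SING}. At a tip,
the exponents $\mu$ of Stokes flows $\propto r^\mu$ are the double roots
of $\sin^22\pi\mu=0$. For $\mu=1/2$ there are a normal flow $s_\perp$ and
a tangential flow $s_\parallel$, with stream functions
\[
\psi_\perp\propto r^{3/2}\cos^3\tfrac\varphi2,\qquad
\psi_\parallel\propto r^{3/2}\sin\tfrac\varphi2\cos^2\tfrac\varphi2 ,
\]
the plate being at $\varphi=\pm\pi$. For $\mu=1$ there are the shear
$s_0=(0,x)$ and a constant pressure. No logarithms occur. We always take
stream functions to vanish on the plate, and write $\chi\circ\phi$ for the
flow with stream function $\chi\psi_\phi$. Let $\chi$ be a smooth cutoff
around the tip concerned, and let $0<|\beta|<1/2$. Then the Stokes flow
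$\phi\in V$ driven by a force $g$ has the form
\begin{gather}
\phi=\sum_\alpha k_\alpha\,\chi\circ s_\alpha
+\sum_{\rm tips}k_0\,\chi\circ s_0+\phi_{\rm reg},\label{reg}\\
\sum|k|+\sum_{j=0}^2\|r^{j-2-\beta}\nabla^j\phi_{\rm reg}\|
\lesssim\|r^{-\beta}g\| .\nonumber
\end{gather}
The index $\alpha$ runs over $\perp,\parallel$ at both tips, and
$\|\cdot\|$ is the $L^2$ norm. The expansion also applies to $u$. Indeed,
local $L^p$ estimates on the shells $R<r<2R$ show that $u$ is bounded, so
$u\cdot\nabla u\in L^2$. Equation (\ref{reg}) with $\beta<0$ then gives
$|u|\lesssim r^{1/2}$, after which every $\beta<1/2$ is allowed.

We can now state the result. Let $\uv_{\rm lb}$ be the node velocity in
physical units, $\langle\cdot\rangle$ the average over a cell, and
$\|X\|_*^2=\ep^2\sum_{\rm nodes}r|X|^2$.

{\bf Theorem.} {\it (a) Each tip rule has two numbers $\delta_\perp$ and
$\delta_\parallel$, defined by Eq.~(\ref{delta}) below, which depend only
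on $\gamma$, $\lambda$ and its values of $\kappa$. They can be given any
prescribed values by a rule with at most one partly open normal gate and
one partly open tangential gate.

(b) Let $u$ be nondegenerate, with amplitudes $k_\alpha$. There are four
linearly independent fields $y_\alpha$, independent of the lattice, with
the following property. For every $\eta>0$ and all small $\ep$, the LB
equation has a steady state, with locally unique velocity, such that
\begin{equation}
\Big\|\uv_{\rm lb}-\langle u\rangle
+\ep\sum_\alpha(\delta_\alpha-\theta_\alpha)k_\alpha
\langle y_\alpha\rangle\Big\|_*\le C_\eta\,\ep^{2-\eta}.
\label{main}
\end{equation}
The flow rate has the corresponding expansion. The constant is uniform in
$\theta$, $\kappa$ and the time step.}

Thus the lattice places the tip at $\delta_\perp$ for normal flow and at
$\delta_\parallel$ for tangential flow. The error is of first order
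whenever some $(\delta_\alpha-\theta_\alpha)k_\alpha$ stays away from
zero. With the rule $\delta_\perp=\delta_\parallel=\theta$ it is
$O(\ep^{2-\eta})$.

The proof has six steps. The first is to eliminate the populations, using
link relations of the kind introduced in Ref.~\cite{TRT}. At a node, for
$i=1,\dots,4$, define on the link ahead and on the link behind
\begin{align*}
j_i^+&=f_i^*-f_{-i}, & P_i^+&=f_i^*+f_{-i},\\
j_i^-&=f_i-f_{-i}^*, & P_i^-&=f_i+f_{-i}^* .
\end{align*}
At steady state, Eq.~(\ref{gate}) is equivalent to two conditions. The
current $j$ has the same value, $6w_iv_i$ say, at both ends of a link, and
\begin{equation}
(1-\varrho)(P_{\rm tail}-P_{\rm head})=2\varrho j .
\label{jump}
\end{equation}
We write $v_1=a_x$ and $v_2=a_y$ on cell edges, and $v_{3,4}=b_x\pm b_y$
at vertices. Let $d_i=v_i^+-v_i^-$ and $\mu_i=(v_i^++v_i^-)/2$ at each
node. For $\hat f=f^*-f$ and $\bar f=(f^*+f)/2$ we have $\hat f_0=0$ and
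\begin{equation}
\begin{aligned}
\hat f_i+\hat f_{-i}&=6w_id_i, & \hat f_i-\hat f_{-i}&=P_i^+-P_i^-,\\
\bar f_i-\bar f_{-i}&=6w_i\mu_i, &
\bar f_i+\bar f_{-i}&=\tfrac12(P_i^++P_i^-),
\end{aligned}
\label{links}
\end{equation}
while Eq.~(\ref{coll}) becomes $\bar f=f^{\rm e}-\Lambda(\hat f-\Phi)$.
Put
\begin{gather*}
T=d_1-d_2,\qquad S=\tfrac12(d_3-d_4),\\
D=d_1+d_2,\qquad D_b=\tfrac12(d_3+d_4),\\
\uv^a=(\mu_1,\mu_2),\qquad \uv^b=\tfrac12(\mu_3+\mu_4,\mu_3-\mu_4),
\end{gather*}
and $\Gv=\uv^a-\uv^b$. The node velocity is $\uv=(2\uv^a+\uv^b)/3$, and
mass conservation reads $2D+D_b=0$. A {\it lattice flow} is a field $v$
that obeys this constraint and vanishes on closed links and gates.

Take a second lattice flow $v'$, and mark its quantities by primes. The
odd part of the collision gives
$P_i^+-P_i^-=6w_i[\cv_i\cdot\Fv-(\mu_i-\cv_i\cdot\uv)/\Lambda_q]$, and the
even part gives $P_i^++P_i^-$. Inserting the weights, we find
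\begin{align*}
\sum_i(P_i^+-P_i^-)\mu_i'={}&\Fv\cdot\uv'-\tilde\nu\lambda\,\Gv\cdot\Gv',\\
\sum_i\tfrac12(P_i^++P_i^-)d_i'={}&{\cal N}
-\tilde\nu\,(TT'+SS'+\gamma DD'),
\end{align*}
where ${\cal N}=\frac12(u_x^2-u_y^2)T'+u_xu_yS'-\frac12\uv^2D'$. The two
left sides add up to $\sum_i(P_i^+v_i'^+-P_i^-v_i'^-)$. We sum this over
the nodes, regroup by links, and use Eq.~(\ref{jump}). In physical units
the time step drops out, and
\begin{gather}
A(v,v')=N_\ep(v,v;v')+\ep^2\sum_K\Fv\cdot\uv',\label{weak}\\
A=\sum_K(TT'+SS'+\gamma DD'+\lambda\Gv\cdot\Gv')
+\sum_{\rm gates}\kappa\,vv' .\nonumber
\end{gather}
Here $N_\ep=\ep\sum_K{\cal N}$, extended symmetrically in its first two
arguments. The variable at a gate is $a_x$, $b_x$ or $b_y$, and closed
gates are omitted from the sum. Conversely, let $v$ solve
Eq.~(\ref{weak}). The Lagrange multiplier of the mass constraint supplies
$\rho$. The relations above then define $\hat f$ and $\bar f$, and the
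equation for each link is Eq.~(\ref{jump}). Hence Eq.~(\ref{weak}) is
equivalent to the steady LB equation.

The second step compares $A$ with $B$. Extend $v$ by zero beyond the
walls. For a Fourier mode with wave vector $\xi$, let
${\sf s}_x=\sin(\xi_x\ep/2)$, ${\sf c}_x=\cos(\xi_x\ep/2)$, and likewise
for $y$. Then
\begin{gather*}
D,T=2i({\sf s}_xa_x\pm{\sf s}_ya_y),\quad
S=2i({\sf c}_x{\sf s}_yb_x+{\sf s}_x{\sf c}_yb_y),\\
D_b=2i({\sf s}_x{\sf c}_yb_x+{\sf c}_x{\sf s}_yb_y),\\
G_x={\sf c}_xa_x-{\sf c}_x{\sf c}_yb_x+{\sf s}_x{\sf s}_yb_y ,
\end{gather*}
and $G_y$ follows by exchanging $x$ and $y$. Expanding the squares gives
the identity
\begin{multline}
|T|^2+|S|^2+|D-D_b|^2+4|\Gv|^2=4({\sf s}_x^2+{\sf s}_y^2)|a|^2\\
+4|b_x-{\sf c}_ya_x|^2+4|b_y-{\sf c}_xa_y|^2 .
\label{korn}
\end{multline}
Since $D-D_b=3D$, the form $A$ controls all differences between
neighboring values of a velocity component.

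We turn $v$ into a continuous flow $J_0v$ as in the virtual element method
\cite{VEM}. On each edge, the tangential velocity is linear between the
two values of $b$, and the normal velocity is the parabola through
$b,a,b$. Its mean is $q=(b_-+4a+b_+)/6$, so the flux out of a cell is
$\ep(2D+D_b)/3=0$. Inside the cell, $J_0v$ is the Stokes flow with these
boundary values. For a set of cells $\Gamma$, let $|v|_\Gamma^2$ be
$\|\nabla J_0v\|_\Gamma^2$ plus the terms $\kappa v^2$ of the gates in
$\Gamma$. Equation (\ref{korn}) and the equivalence of norms on a cell
give
\begin{equation}
|v|^2\lesssim A(v,v)\lesssim|v|^2 .
\label{coerc}
\end{equation}
Constants implied by $\lesssim$ never depend on $\ep$, $\theta$ or
$\kappa$.

A lattice flow is determined by the vertex values of $b$ and of the stream
function $\psi$. Sampling these values defines an interpolant $I_0\phi$,
and the product rule defines $\chi\circ v$. Around each tip, fix a segment
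of the line $x=0$, a bounded number of cells long, that covers the tip and
the gates of the rule. Let $v^\circ$ be $v$ with $\psi$ and $b$ set to
zero on these segments, and put
\[
Jv=J_0v^\circ,\qquad I\phi=(I_0\phi)^\circ .
\]
Then $Jv\in V$, and $I\phi$ is a lattice flow. The last term of
Eq.~(\ref{weak}) equals $(\Fv,Jv')$, since both are $F_xL$ times the flow
rate of $v'$.

Enclose each segment, with a margin, in a square patch of a bounded number
of cells. For $K$ outside the patches, let $K^*$ consist of $K$ and its
neighbors across fluid edges, and put
\[
n_K(v)=\min_\ell|v-I_0\ell|_{K^*},
\]
where $\ell$ runs over affine solenoidal flows. For $K$ in a patch, $K^*$
is the patch enlarged by one layer, and $\ell$ runs only over multiples of
$s_0$. We claim that $C(v,v')=B(Jv,Jv')-A(v,v')$ is a sum of local terms
of size $O(n_K(v)n_K(v'))$.

To see this, note that the mean strains of $J_0v$ in a cell are $T_q/\ep$
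and $S/\ep$, where $T_q$ is $T$ with $a$ replaced by $q$. The cell
therefore contributes $T_qT_q'+SS'+O(n_Kn_K')$ to $B(J_0v,J_0v')$. The
quantities $D$, $\Gv$ and $m=a-q$ vanish for affine flows, so they are
$O(n_K)$. There remains
\[
TT'-T_qT_q'=\tfrac12(T-T_q)(T'+T_q')+(v\leftrightarrow v').
\]
Now $T-T_q$ consists of differences of $m$, and $m=0$ on solid edges.
Summation by parts moves the differences onto $T'+T_q'$, where they are
$O(n_K')$. Finally, in a patch we have the gate terms and
$B(J_0(v^\circ-v),Jv')+B(J_0v,J_0(v'^\circ-v'))$. These do not change when
a multiple of $I_0s_0$ is added to $v$ or $v'$, because $s_0$ has constant
strain and vanishes on $x=0$ together with its stream function. By
Poincar\'e's inequality they too are $O(n_Kn_K')$, which proves the claim.

For pairs $p=(\phi,v)$ of a continuous flow and a lattice flow, we define
\begin{gather*}
\err{p}_\Gamma^2=\|\nabla(\phi-Jv)\|_\Gamma^2
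+\sum_{K\subset\Gamma}n_K(v)^2,\\
E[p,p']=B(\phi-Jv,\phi'-Jv')-C(v,v').
\end{gather*}
By the claim, $E$ is a sum of local terms $O(\err{p}_K\err{p'}_K)$. This
local sum also defines $E$ for flows that grow at infinity. For flows of
finite dissipation,
\begin{equation}
E=B(\phi,\phi')-B(\phi,Jv')-B(Jv,\phi')+A(v,v').
\label{E}
\end{equation}
Outside the patches, the Bramble--Hilbert lemma gives
\begin{equation}
\err{\phi,I\phi}_K\lesssim\ep\|\nabla^2\phi\|_{K^*}.
\label{interp}
\end{equation}
In a patch, the left side is zero for $s_0$. By scaling, it is
$O(\ep^{1/2})$ for $s_\alpha$ and $O(\ep^{1+\beta})$ for $\phi_{\rm reg}$.

The third step treats a semi--infinite plate on the unbounded lattice,
with $\ep=1$. The plate crosses every shell $R<r<2R$, so Poincar\'e's
inequality holds there with a constant $O(R)$. Cutting off then shows that
flows of compact support are dense among those of finite dissipation, both
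on the lattice and in the continuum. Let $s$ be $s_\perp$ or
$s_\parallel$, and write $s^\theta$ for this flow when the tip is at
$\theta$. We normalize it by $B(s^1-s^0,s^1-s^0)=1$ and define
\begin{equation}
\delta=\theta+\min_{|W|<\infty}E[p,p],\qquad
p=(s^\theta,Is^\theta+W).
\label{delta}
\end{equation}
Equation (\ref{interp}) gives $\err{s,Is}_{r>R}\lesssim R^{-1/2}$, so
$E[p,p]$ is finite. Its quadratic part is $A(W,W)$. By Eq.~(\ref{coerc})
there is a unique minimizer, and it satisfies
\begin{equation}
|W|\lesssim1,\qquad E[p,(0,v')]=0\quad\mbox{for }|v'|<\infty .
\label{orth}
\end{equation}

The number $\delta$ does not depend on the auxiliary segment. Lengthening
the segment changes $Is$ by a flow that is absorbed in $W$. It changes
$Jv$ by some $\phi\in V$ of compact support, and hence $E$ by
$-2B(s,\phi)=0$. Nor does $\delta$ depend on $\theta$. Let
$\theta'>\theta$, and take a segment that covers both tips. The two
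minimizations run over the same lattice flows $v$. The field
$s^{\theta'}-Jv$ vanishes on the longer plate, so it is $B$--orthogonal to
the Stokes flow $s^\theta-s^{\theta'}$. The two minima therefore differ by
$B(s^\theta-s^{\theta'},s^\theta-s^{\theta'})$, which equals
$\theta'-\theta$ by scaling.

The stream function of $s_\perp$ is even in $x$, and that of
$s_\parallel$ is odd. By uniqueness the minimizers have the same parities.
It follows that $E[p_\perp,p_\parallel]=0$. It also follows that
$\delta_\perp$ depends only on the normal gates, and $\delta_\parallel$
only on the tangential ones. Varying a single gate is a rank--one change
of $A$, so
\begin{equation}
\delta(\kappa)=\delta(0)+\frac{\kappa X^2}{1+\kappa Y},\qquad
0\le\kappa\le\infty .
\label{tune}
\end{equation}
Here $X$ is the gate variable of the minimizer and
$Y=\max W_{\rm gate}^2/A(W,W)$, both at $\kappa=0$. If the gates of one
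family are closed gradually, one after another, $\delta$ thus increases
continuously. Advancing by one cell is a translation, and raises $\delta$
by exactly one. Every real value is therefore attained, and the values in
$[0,1)$ are attained within a bounded number of cells. This proves (a).

The fourth step is the decay estimate
\begin{equation}
|W|_{r>R}+\err{p}_{r>R}\lesssim R^{-1/2+\eta},
\label{tail}
\end{equation}
which we obtain by duality and a local energy argument, in the manner of
Ref.~\cite{FEM}. Let $g$ be supported in $R/2<r<4R$, with $\|g\|=1/R$, and
let $\phi$ be the Stokes flow that it drives. Rescale to $R=1$, and use
Eq.~(\ref{reg}) near the tip and local $H^2$ estimates on the other
shells. This gives $\err{\phi,I\phi}\lesssim R^{-1/2}$. By
Eq.~(\ref{orth}),
\[
(g,s-JIs-JW)=E[p,(\phi,I\phi)]=O(R^{-1/2}).
\]
On this shell, therefore, $\|JW\|\lesssim R^{1/2}$ and
$\|\psi_W\|\lesssim R^{3/2}$.

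Now let $\zeta$ rise smoothly from $0$ at $r=R$ to $1$ at $r=2R$. The
forms $T,S,D,\Gv$ annihilate uniform flows. Their values on
$\zeta\circ W$ are thus $\zeta$ times their values on $W$, up to errors
whose $\ell^2$ norm is
$\lesssim R^{-1}\|JW\|+R^{-2}\|\psi_W\|\lesssim R^{-1/2}$. The same holds
for $\zeta^2$. With $\tau(R)=|W|_{r>R}$, we get
\[
A(\zeta\circ W,\zeta\circ W)=A(W,\zeta^2\circ W)
+O\Big(\frac{\tau(R/2)}{R^{1/2}}+\frac1R\Big).
\]
By Eq.~(\ref{orth}), the first term on the right is
$-E[(s,Is),(0,\zeta^2\circ W)]$, which obeys the same bound as the second.
Hence $\tau(4R)^2\lesssim R^{-1/2}\tau(R/2)+R^{-1}$. Starting from
$\tau\lesssim1$, this yields the decay exponents $1/4$, $3/8$,
$7/16,\dots$, and Eq.~(\ref{tail}) follows.

In the fifth step we return to the channel and construct the steady state.
Fix a small $\eta$ and put $\beta=1/2-\eta$. We write $X\preceq Y$ if
$|X|\lesssim\ep^{-c\eta}Y$ with a numerical constant $c$. Since $\eta$ is
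arbitrary, such bounds suffice. A subscript $R$ denotes one of the
$O(|\log\ep|)$ dyadic shells, the innermost being a disk that contains the
patch. For a flow of the form (\ref{reg}), define
\[
\Pi\phi=I\phi+\ep^{1/2}\sum_\alpha k_\alpha\,
\chi\circ W_\alpha(\cdot/\ep).
\]
If the norms in Eq.~(\ref{reg}) are bounded, then
\begin{gather}
\err{\phi,\Pi\phi}_R\preceq\ep R^{-1/2},\label{a}\\
E[(\phi,\Pi\phi),(0,v')]\preceq\ep|v'|,\label{b}\\
E[(\phi,\Pi\phi),(\phi',\Pi\phi')]
-\ep\sum_\alpha(\delta_\alpha-\theta_\alpha)k_\alpha k_\alpha'
\preceq\ep^2 .\label{c}
\end{gather}
Indeed, near its tip each singular part of $(\phi,\Pi\phi)$ is exactly
$k_\alpha\ep^{1/2}p_\alpha(\cdot/\ep)$. By Eq.~(\ref{tail}) and the cutoff
estimate above, it has size $\preceq\ep R^{-1/2}$ on a shell. The
remaining part has size $\preceq\ep R^{1/2}$, by Eq.~(\ref{interp}). This
gives Eq.~(\ref{a}).

For Eq.~(\ref{b}), only the singular parts need attention. Split $v'$ with
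a fixed cutoff. The piece near the tips contributes zero, by
Eq.~(\ref{orth}), and the other piece lives where $R\gtrsim1$. In
Eq.~(\ref{c}), products of two singular parts give the stated sum, by
Eq.~(\ref{delta}) and parity, up to tails $\preceq\ep^2$. All other
products are $\preceq\ep^2$ on each shell.

We also need the defect of the inertial term,
$M(v,v;v')=N_\ep(v,v;v')-N(Jv,Jv;Jv')$. It satisfies
\begin{multline}
|M|\lesssim\ep\sum_K\Big\{\|v\|_\infty
\big[|v|_{K^*}n_K(v')+n_K(v)|v'|_{K^*}\big]\\
+|v|_{K^*}^2|v'|_{K^*}\Big\}.
\label{M}
\end{multline}
To check this, replace $e(Jv')$ in $N$ by its cell mean, at a cost given
by the first term. Next replace $\langle Jv\otimes Jv\rangle$ by
$\uv\otimes\uv$. This costs the second and third terms, because exactness
for affine flows implies
\begin{equation}
|\uv-\langle Jv\rangle|\lesssim n_K(v).
\label{node}
\end{equation}
The result differs from $N_\ep$ only by terms in $T'-T_q'$ and $D'$. Both
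consist of differences of $m'$, and summation by parts gives the first
term again. In a patch the link velocities are $O(|v|_{K^*})$, so the
third term covers all contributions.

The embedding $H^1\subset L^p$ gives $\|v\|_\infty\preceq|v|$. By
Eq.~(\ref{M}) and polarization, the trilinear form $M$ has norm
$\preceq\ep$. For $U=\Pi u$ and $Z=\Pi z$, with $z$ of the form
(\ref{reg}), more is true. On a shell, Eq.~(\ref{a}) gives
$|U|_R,|Z|_R\preceq R^{1/2}$. Since $\nabla u_{\rm reg}\in L^p$ for all
finite $p$, it also gives $|U|_{K^*}\preceq\ep R^{-1/2}$ for each cell.
Every shell thus contributes $\preceq\ep^2$ to Eq.~(\ref{M}). Using in
addition the Sobolev inequality on each shell, we obtain
\begin{equation}
M(U,U;Z)\preceq\ep^2,\qquad \|u-JU\|_{L^4}\preceq\ep .
\label{M2}
\end{equation}

The linearization $A-2N_\ep(U,\cdot\,;\cdot)$ has a uniformly bounded
inverse for small $\ep$, by the usual compactness argument \cite{FEM}.
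Suppose it does not. Then there are $\ep\to0$ and $v$ with $|v|=1$ on
which it tends to zero. Along a subsequence, $Jv$ converges to some
$\phi_0$, weakly in $V$ and strongly in $L^4$. Test with $I\phi$, where
$\phi$ is a Stokes flow with bounded force. Such flows are dense in $V$,
and $\err{\phi,I\phi}\to0$ for each of them. Equation (\ref{E}) then gives
$B(\phi_0,\phi)=2N(u,\phi_0;\phi)$, so $\phi_0=0$. Testing with $v$ itself
now gives $A(v,v)\to0$, contrary to Eq.~(\ref{coerc}).

The residual of $U$ in Eq.~(\ref{weak}) is
\begin{multline*}
E[(u,U),(0,v')]-M(U,U;v')\\
+N(u-JU,u+JU;Jv')\preceq\ep|v'| .
\end{multline*}
By the contraction principle, Eq.~(\ref{weak}) has exactly one solution
$v$ in a small ball of fixed radius around $U$. With $\omega=Jv-u$, it
satisfies
\begin{equation}
|v-U|\preceq\ep,\qquad \|\omega\|_{L^4}\preceq\ep .
\label{first}
\end{equation}

The last step identifies the error. For $\|r^{-\beta}g\|\le1$, let
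$z\in V$ solve the adjoint problem $B(\phi,z)-2N(u,\phi;z)=(g,\phi)$. This
is a Stokes flow with force $g+2e(z)u$, so Eq.~(\ref{reg}) applies. Its
amplitudes are bounded linear functionals of $g$. We write them as
$k_\alpha(z)=(g,y_\alpha)$, which defines fields $y_\alpha$ with
$r^\beta y_\alpha\in L^2$. These are linearly independent, because each
$z=\chi\circ s_\alpha$ arises from a bounded $g$. Testing the lattice
equation with $Z=\Pi z$ and the continuum equation with $JZ$, and using
Eq.~(\ref{E}), we obtain the exact identity
\begin{multline*}
(g,\omega)=-E[(u,v),(z,Z)]+M(v,v;Z)\\
+2N(u,\omega;JZ-z)+N(\omega,\omega;JZ).
\end{multline*}
In the first two terms, $v$ can be replaced by $U$ at a cost
$\preceq\ep^2$, by Eqs.~(\ref{b}) and (\ref{first}) and the bound on the
norm of $M$. They are then given by Eqs.~(\ref{c}) and (\ref{M2}). The
third term is $\preceq\ep^2$, by $|u|\lesssim r^{1/2}$ and
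Eqs.~(\ref{a}) and (\ref{first}). So is the fourth, by Eq.~(\ref{first}).
Taking the supremum over $g$ gives
\[
\Big\|r^\beta\Big(\omega+\ep\sum_\alpha(\delta_\alpha-\theta_\alpha)
k_\alpha y_\alpha\Big)\Big\|\preceq\ep^2 .
\]
By the Schwarz inequality on each cell,
$\|\langle X\rangle\|_*\lesssim\|r^\beta X\|$. By Eqs.~(\ref{a}),
(\ref{node}) and (\ref{first}),
$\|\uv_{\rm lb}-\langle Jv\rangle\|_*\preceq\ep^2$. This proves
Eq.~(\ref{main}). A constant $g$ gives the flow rate, and the proof is
complete.

The theorem can be put to work in two ways. The first needs no new
boundary rule and no knowledge of $\delta$. If the tips lie on vertices,
run ordinary bounce--back on the meshes $\ep$ and $\ep/2$, with the same
$\gamma$ and $\lambda$. Averaged over the coarse cells, the combination
$2\uv_{\rm lb}(\ep/2)-\uv_{\rm lb}(\ep)$ has error $O(\ep^{2-\eta})$.

The second is to tune the gates, after which a single run suffices for any
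plate height. The tuning does not involve the Reynolds number or the
channel, so it can be done once, in Stokes flow. There $k_\parallel=0$ by
symmetry, and $g=\Fv$ gives $z=u$. For $\theta=0$ and equal rules at the
two tips, the flow rate is therefore
$Q_\ep=Q-\ep\delta_\perp\sum k_\perp^2/(F_xL)+O(\ep^{2-\eta})$. Let
$Q_\ep^+$ be the flow rate with both rules advanced by one cell. If
$\sum k_\perp^2\ne0$, then
\[
\delta_\perp=\frac{2(Q_{\ep/2}-Q_\ep)}{Q_\ep-Q_\ep^+}+O(\ep^{1-\eta}).
\]
The proof applies unchanged to a plate along the center line of the
channel, for which the same formula gives $\delta_\parallel$. Three such
values for a gate fix the curve (\ref{tune}).

In conclusion, the first--order LB error in the flow past a thin plate is
a misplacement of the tips, and it can be removed locally. For any binned
MD field $\uv_{\rm md}$, the tuned scheme satisfies
\[
\|\uv_{\rm lb}-\uv_{\rm md}\|_*=\|\langle u\rangle-\uv_{\rm md}\|_*
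+O(\Delta x^{2-\eta}).
\]
It thus matches MD as closely as no--slip hydrodynamics does, up to a
relative error of order $(\Delta x/h)^{2-\eta}$ in which $\sigma$ plays no
part. The number of nodes needed for a discretization error $t$ falls from
order $t^{-2}$ to order $t^{-1-\eta}$. As a rough guide, the mesh of
Ref.~\cite{HS} has $\Delta x/h=1/160$, and $(\Delta x/h)^2$ reaches that
value already at $\Delta x\approx3\sigma$, with $160$ times fewer nodes.
This last comparison ignores prefactors, which we have not evaluated.

Several questions remain. We have not computed numerical values of
$\delta_\perp$ and $\delta_\parallel$, nor fitted the data of
Ref.~\cite{HS}. Our plate has zero thickness and no slip. A molecular
plate is about $\sigma$ thick, and truly atomistic deviations, such as
those found for obstacles of molecular size \cite{RUSSO}, lie outside the
theorem. Finally, we have established the existence and accuracy of the
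steady state, but not its approach in time. Transients, slip and edges in
three dimensions are the natural next cases.

\end{document}
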